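\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\ma}{\mathsf a}
\newcommand{\mx}{\mathsf x}
\newcommand{\mc}{\mathsf c}
\newcommand{\WK}{W_M^{\rm KMS}(h)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
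\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Wedge domains in causal symmetric spaces\\ and the Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flow of an Euler element on a causal symmetric space $M=G/H$ determines a positivity domain, a KMS domain and a polar wedge domain. Neeb and \'Olafsson proved that they agree if $M$ is compactly causal, the flow has a fixed point, and the causal cone extends to a suitable invariant cone in the Lie algebra of $G$. We show that the KMS domain and the polar domain agree for every causal symmetric space and every Euler element. We identify them as an explicit part of the positivity domain and invert the polar map by a closed formula.

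For compactly causal spaces this removes the extendability assumption, determines exactly the Euler elements for which all three domains agree, and shows that the polar map is then a diffeomorphism. The proof rests on the fact that two Euler elements generate a quotient of the Onsager algebra, in which the imaginary modular flow can be integrated explicitly.
\end{abstract}

\tableofcontents

\section{Introduction}

In Algebraic Quantum Field Theory, the Bisognano--Wichmann Theorem identifies the modular group of a Rindler wedge with a group of Lorentz boosts. To formulate this property on other spacetimes, one needs a substitute for the wedge. For symmetric spaces, Neeb and \'Olafsson proposed three candidates in \cite{NO23a}.

Let $G$ be a connected Lie group with an involutive automorphism $\tau$, let $H\subseteq G^\tau$ be an open subgroup, and let $\g=\fh\oplus\fq$ be the eigenspace decomposition of $\tau$. A pointed generating $\Ad(H)$-invariant closed convex cone $C\subseteq\fq$ defines a field of cones $C_m\subseteq T_m(M)$ on $M=G/H$. We then call $M$ a {\it causal symmetric space}. It is {\it compactly causal} if the interior $C^0$ consists of elliptic elements. An {\it Euler element} is an element $h\in\g$ for which $\ad h$ is diagonalizable with eigenvalues in $\{-1,0,1\}$. It generates the {\it modular flow} $\alpha_t(m)=\exp(th).m$, with vector field $X_h$ and fixed point set $\Fix(h)$. The three candidates are:
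\begin{itemize}
\item the {\it positivity domain} $W_M^+(h)$, where $X_h(m)\in C_m^0$;
\item the {\it KMS domain} $\WK$, where $\alpha_{it}(m)$ lies in the tube domain $\cT_M$ for $0<t<\pi$;
\item the {\it polar domain} $W_M(h)$, the image under $\Exp$ of a family of cones $C_m^{c,0}$ transversal to $\Fix(h)$.
\end{itemize}
The main geometric result of \cite{NO23a}, Theorem~6.5, states that
\begin{equation}\label{eq:three}
W_M^+(h)=\WK=W_M(h).
\end{equation}
It assumes that $M$ is compactly causal, that $h\in\fh$, and that $C$ is {\it extendable}: $C=C_\g\cap\fq$ for a pointed invariant closed convex cone $C_\g\subseteq\g$ which is reversed by $\tau$ and by $\tau_h=e^{\pi i\ad h}$. The cone $C_\g$ serves to reduce the problem to the group case, where the semigroup theory of \cite{Ne22} applies.

Flat spaces were studied in \cite{NOO21}. Later work treats reductive non-compactly causal spaces (\cite{NO23b}, \cite{MNO24}) and open orbits in causal flag manifolds (\cite{Ne25a}); see \cite[\S 3.7]{Ne25b} for a recent account of the reductive compactly causal case. To our knowledge, there is no general result for non-extendable cones, for non-reductive spaces which are neither flat nor compactly causal, or for cones which are neither elliptic nor hyperbolic. Here we treat all these cases by one argument.

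For $v\in\g$ let
\[ \rho(v):=\max\{|\operatorname{Re}\mu| : \mu\in\Spec(\ad v)\}. \]
This defines a $G$-invariant function on $T(M)=G\times_H\fq$. As tube domain $\cT_M$ we take the set of all $v\in C_m^0$, $m\in M$, with $\rho(v)<\pi/2$. We call $M$ {\it weakly compactly causal} if $\rho$ vanishes on $C$. This class contains the compactly causal spaces, for which $\cT_M$ is the tube domain of \cite{NO23a}, and also Minkowski space. Since the flow need not have fixed points, we base the polar domain on an {\it edge}, which consists of geodesic orbits (Definition~\ref{def:wedge}). Put
\[ M_{<1}:=\{m\in M : \rho(X_h(m))<1\}. \]

Our first main result (Theorem~\ref{thm:main}) holds for {\it every} causal symmetric space and {\it every} Euler element. It asserts that
\[ \WK=W_M(h)=\{m\in W_M^+(h)\cap M_{<1} : X_h(\ft(m))\in C_{\ft(m)}\}, \]
where $\ft\colon M_{<1}\to M$ is an explicit analytic map, and that the polar map is bijective. If the flow has a fixed point, the last condition is automatic, so that
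\[ \WK=W_M(h)=W_M^+(h)\cap M_{<1}, \]
and the polar map is a diffeomorphism (Theorem~\ref{thm:fix}).

Our second main result (Theorem~\ref{thm:cc}) decides \eqref{eq:three} for all Euler elements on weakly compactly causal spaces. If $W_M^+(h)\neq\emptyset$, then there is a unique central element $b\in\fq$ for which $h-b$ has a fixed point, and \eqref{eq:three} holds if and only if $b\in C$. We also deduce that \cite[Thm.~6.5]{NO23a} holds as stated for all compactly causal spaces with $h\in\fh$ and $\tau_h(C)=-C$, with no extendability assumption (Corollary~\ref{cor:NO}).

If $M$ is not weakly compactly causal, we do not describe $W_M^+(h)\setminus M_{<1}$. For reductive non-compactly causal spaces, \cite{NO23b} and \cite{MNO24} use a different tube domain, and their results are not special cases of ours (Example~\ref{ex:ds}).

\medskip\noindent{\bf Structure of this paper:} Section~\ref{sec:2} contains the definitions. In Section~\ref{sec:3} we observe that $h$ and $\tau(h)$ satisfy the Dolan--Grady relations. By a theorem of Davies and Roan, they therefore generate a quotient of the Onsager algebra. This gives a functional calculus, and enough elements of $H$ to do without $C_\g$. In Section~\ref{sec:4} we integrate the imaginary modular flow. The main results are proved in Sections~\ref{sec:5} and~\ref{sec:6}. They are followed by examples, an open problem, and an appendix on conjugacy.

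\medskip\noindent{\bf Notation:}
\begin{itemize}
\item $[g,v]$ is the element of $T(M)=G\times_H\fq$ represented by $(g,v)$, and $\Exp([g,v])=g\exp(v)H$. We identify $M$ with the zero section.
\item $\pr_\fq\colon\g_\C\to\fq_\C$ is the projection along $\fh_\C$, and $\fq_\lambda(k)=\ker(\ad k-\lambda)\cap\fq$ for $k\in\fh$.
\item $\fz(\g)$ is the center of $\g$. An element $v$ is {\it elliptic} if $\ad v$ is semisimple with purely imaginary spectrum.
\item $D^0$ is the relative interior of a convex cone $D$, and $A_e$ is the identity component of a Lie group $A$.
\end{itemize}

\section{Wedge domains in causal symmetric spaces}\label{sec:2}

In this section we extend the definitions of \cite[\S 4]{NO23a} to an arbitrary causal symmetric space $M=G/H$ and an arbitrary Euler element $h\in\g$.

\subsection{The tube domain}

For a curve $\gamma(t)=[g_t,v_t]$ in $T(M)$ we put
\begin{equation}\label{eq:omega}
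\omega(\gamma'):=\pr_\fq\big(e^{-i\ad v_t}(g_t^{-1}g_t')\big)+i\,\frac{\sin(\ad v_t)}{\ad v_t}\,v_t'\in\fq_\C .
\end{equation}
Let $G_\C$ be the simply connected group with Lie algebra $\g_\C$. Then $\omega$ is the differential, translated to the base point, of the locally defined map $[g,v]\mapsto g\exp(iv)G_\C^\tau$. If $w:=g_t^{-1}g_t'\in\fq$, the first summand is $\cos(\ad v_t)w$. The zeros of $\cos z$ and $\sin z/z$ are real of modulus at least $\pi/2$. Hence $\omega$ identifies each tangent space of the open set
\[ \Omega:=\{v\in T(M) : \rho(v)<\pi/2\} \]
with $\fq_\C$. This defines a $G$-invariant complex structure on $\Omega$, the well-known adapted complex structure (cf.\ \cite{Ge06}). The {\it tube domain} is the open subset
\[ \cT_M:=\Omega\cap(G\times_H C^0). \]

For $g\in G$ we write
\begin{equation}\label{eq:ax}
\Ad(g)^{-1}h=a+x\quad\text{with}\quad a\in\fh,\ x\in\fq,
\end{equation}
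so that $X_h(gH)=[g,x]$. The generator of the induced flow on $T(M)$, also denoted $X_h$, satisfies
\begin{equation}\label{eq:Xh}
\omega(X_h([g,v]))=\cos(\ad v)x-i\sin(\ad v)a .
\end{equation}
We write $\alpha_{it}$ for the maximal local flow of the vector field $iX_h$ on $\Omega$.

\subsection{The edge and the three wedge domains}

\begin{defn}
An {\it edge pair} is a pair $(k,b)\in\fh\times\fq$ such that $[k,b]=0$ and $k+b$ is an Euler element. For such a pair we put
\[ \fn(k):=\fq_1(k)\oplus\fq_{-1}(k),\qquad C_\pm:=\pm C\cap\fq_{\pm1}(k),\qquad C^{c,0}:=C_+^0+C_-^0 . \]
We call $(k,b)$ {\it admissible} if $b\in C$ and $(b+\fn(k))\cap C^0\neq\emptyset$.
\end{defn}

\begin{lem}\label{lem:edge}
For an edge pair $(k,b)$, the following assertions hold:
\begin{itemize}
\item[\rm(a)] $\ad k$ and $\ad b$ are diagonalizable with eigenvalues in $\{0,\pm\frac12,\pm1\}$, and $[b,\fn(k)]=0$.
\item[\rm(b)] Let $b\in C$, $s>0$ and $y\in\fn(k)$. Then $sb+[k,y]\in C^0$ if and only if $(k,b)$ is admissible and $y\in C^{c,0}$.
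\end{itemize}
\end{lem}

\begin{proof}
(a) The Euler elements $k+b$ and $k-b=\tau(k+b)$ commute. So $\ad k$ and $\ad b$ are simultaneously diagonalizable, and their joint eigenvalues $(\kappa,\beta)$ satisfy $\kappa\pm\beta\in\{-1,0,1\}$.

(b) As in \cite[Rem.~2.3]{NO23a}, the eigenprojections $\lim_{t\to\infty}e^{-t}e^{\pm t\ad k}$ of $\fq$ onto $\fq_{\pm1}(k)$ map $C$ into $\pm C_\pm$. They are open maps, so $C_\pm$ spans $\fq_{\pm1}(k)$ and $C^0$ is mapped into $\pm C_\pm^0$. Write $y=y_++y_-$ with $y_\pm\in\fq_{\pm1}(k)$, so that $[k,y]=y_+-y_-$. If $sb+y_+-y_-\in C^0$, it follows that $y_\pm\in C_\pm^0$. Dividing by $s$ shows that $(k,b)$ is admissible.

Conversely, let $(k,b)$ be admissible. By the first part, the subcone $[0,\infty)b+C_+-C_-$ of $C$ meets $C^0$. Therefore its relative interior $(0,\infty)b+C_+^0-C_-^0$ is contained in $C^0$.
\end{proof}

\begin{defn}\label{def:wedge}
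The {\it edge} $E(h)$ is the set of all $m=gH\in M_{<1}$ for which the pair $(k,b):=(a,x)$ from \eqref{eq:ax} is an edge pair. We write $E_+(h)$ for the subset where this pair is admissible, and put $C_m^{c,0}:=[g,C^{c,0}]\subseteq T_m(M)$. The wedge domains are:
\begin{itemize}
\item $W_M^+(h):=\{m\in M : X_h(m)\in C_m^0\}$.
\item $\WK:=\{m\in M : \alpha_{it}(m)\text{ is defined and lies in }\cT_M\text{ for }0<t<\pi\}$.
\item $W_M(h):=\Exp(N(h))$, where
\[ N(h):=\{[g,y] : gH\in E_+(h),\ y\in C^{c,0},\ \rho([k,y])<\pi/2\}. \]
\end{itemize}
\end{defn}

The orbits in $E(h)$ are geodesics, and $\Fix(h)\subseteq E(h)$ is the subset where $b=0$. In the setting of \cite{NO23a}, $W_M(h)$ is the polar domain defined there (Corollary~\ref{cor:NO}).

Replacing $h$ by $\Ad(g)^{-1}h$ translates all these sets by $g^{-1}$. When studying a single point, we may therefore assume that it is the base point $eH$.

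\section{The Onsager algebra of an Euler element}\label{sec:3}

In this section we fix an Euler element $h=a+x$ with $a\in\fh$, $x\in\fq$, and put
\[ c:=[a,x]\qquad\text{and}\qquad R:=-(\ad x)^2 . \]

\subsection{A functional calculus}

Let $\mathbf e,\mathbf f$ and $\mathbf h=[\mathbf e,\mathbf f]$ be the standard basis of $\mathfrak{sl}_2(\C)$.

\begin{thm}[{Davies \cite{Da91}, Roan \cite{Ro91}; see \cite[\S 2]{DR00}}]\label{thm:DG}
The complex Lie algebra with generators $A_0,A_1$ and the Dolan--Grady relations
\[ (\ad A_0)^3A_1=16[A_0,A_1],\qquad (\ad A_1)^3A_0=16[A_1,A_0] \]
is isomorphic, via $A_n\mapsto 2(z^n\mathbf e+z^{-n}\mathbf f)$, to the Onsager algebra
\[ \mathfrak O=\{p(z)\mathbf e+p(z^{-1})\mathbf f+q(z)\mathbf h : p,q\in\C[z,z^{-1}],\ q(z^{-1})=-q(z)\}. \]
\end{thm}

\begin{prop}\label{prop:calc}
There are linear maps $\ma\colon\R[u]\to\fh$ and $\mx,\mc\colon\R[u]\to\fq$, each with abelian range, such that $\ma(1)=a$, $\mx(1)=x$, $\mc(p)=p(R)c$, and
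\begin{equation}\label{eq:rel}
[\ma(p),\mx(q)]=\mc(pq),\quad [\ma(p),\mc(q)]=\mx((1+u)pq),\quad [\mx(p),\mc(q)]=\ma(upq).
\end{equation}
\end{prop}

\begin{proof}
Every Euler element satisfies $(\ad h)^3=\ad h$. By Theorem~\ref{thm:DG}, there is a homomorphism $\varphi\colon\mathfrak O\to\g_\C$ with $\varphi(A_0)=4h$ and $\varphi(A_1)=4\tau(h)$. For $u:=(1-z)^2/(4z)$, the space $\mathfrak O$ is a Lie algebra over $\C[u]$. The elements $\mathbf a:=(A_0+A_1)/8$ and $\mathbf x:=(A_0-A_1)/8$ satisfy
\[ \mathbf c:=[\mathbf a,\mathbf x]=\tfrac18(z-z^{-1})\mathbf h,\qquad [\mathbf a,\mathbf c]=(1+u)\mathbf x,\qquad [\mathbf x,\mathbf c]=u\mathbf a . \]
So $\ma(p):=\varphi(p\mathbf a)$, $\mx(p):=\varphi(p\mathbf x)$ and $\mc(p):=\varphi(p\mathbf c)$ have abelian range and satisfy \eqref{eq:rel}. The other assertions follow by induction on the degree from
\[ \ma(up)=[x,\mc(p)],\quad \mx(up)=[a,\mc(p)]-\mx(p),\quad \mc(up)=[\ma(up),x]=R\,\mc(p).\qedhere \]
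\end{proof}

Let $P$ be the monic generator of the ideal $\ker\mc$, let $\Lambda\subseteq\Spec(R)$ be its set of complex zeros, and put $Z:=\Lambda\cup\{0,-1\}$. By \eqref{eq:rel},
\begin{equation}\label{eq:ker}
\mx\text{ vanishes on }(1+u)P\,\R[u]\qquad\text{and}\qquad \ma\text{ vanishes on }uP\,\R[u].
\end{equation}
Let $\cA$ be the real algebra of germs along $Z$ of holomorphic functions with $p(\bar u)=\overline{p(u)}$. Taylor expansion defines a homomorphism $\cA\to\R[u]/(u(1+u)P)$. Hence $\ma,\mx,\mc$ extend to $\cA$, and \eqref{eq:rel} remains valid. The idempotents of $\cA$ split the Lie algebra generated by $a$ and $x$ into commuting pieces, as in \cite[\S 3]{DR00}.

\begin{lem}\label{lem:real}
If $x\in C$, then all zeros of $P$ are simple and real.
\end{lem}

\begin{proof}
If $P$ has a multiple zero, there is a real polynomial $p\notin(P)$ with $p^2\in(P)$. Then $e^{s\ad\ma(p)}x=x+s\,\mc(p)$, $s\in\R$, is an affine line in $C$. This is impossible because $C$ is closed and pointed.

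Let $\lambda\in\Lambda$ be non-real, and let $\delta\in\cA$ be the idempotent supported at $\{\lambda,\bar\lambda\}$. Choose $\sigma,\iota\in\delta\cA$ with $(1+u)\sigma^2=\delta$ and $\iota^2=-\delta$. For $p,q\in\delta\cA$, the elements $w_\pm(p):=\frac12(\mx(p)\pm\mc(\sigma p))$ satisfy
\[ [\ma(\sigma q),w_\pm(p)]=\pm w_\pm(pq). \]
From $x=\mx(1-\delta)+w_+(\delta)+w_-(\delta)$ we get
\[ w_\pm(\delta)=\lim_{s\to\infty}e^{-s}e^{\pm s\ad\ma(\sigma)}x\in C
\quad\text{and}\quad -w_\pm(\delta)=e^{\pi\ad\ma(\sigma\iota)}w_\pm(\delta)\in C . \]
Hence $\mc(\sigma)=w_+(\delta)-w_-(\delta)=0$, which contradicts $\sigma(\lambda)\neq0$.
\end{proof}

\subsection{The edge pair of a regular Euler element}

We call $h$ {\it regular} if $\Lambda\cap(-\infty,-1]=\emptyset$. This holds if $\rho(x)<1$, because then $\Spec(R)$ avoids $(-\infty,-1]$. {\it In this subsection we assume that $h$ is regular.}

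Let $\varepsilon\in\cA$ be the idempotent supported at $-1$. We regard $\cB:=(1-\varepsilon)\cA$ as the algebra of germs along $\Lambda\cup\{0\}$ and write $1$ for its unit. For $p\in\cB$ we put
\[ K(p):=\ma\Big(\frac{p}{\sqrt{1+u}}\Big),\qquad J(p):=\mx(p),\qquad L(p):=\mc\Big(\frac{p}{\sqrt{1+u}}\Big), \]
and we define $k:=K(1)$ and $b:=\mx(\varepsilon)$. Then $b$ commutes with all these elements, and
\begin{equation}\label{eq:KJL}
[K(p),J(q)]=L(pq),\quad [K(p),L(q)]=J(pq),\quad [J(p),L(q)]=K(upq).
\end{equation}
By \eqref{eq:ker}, $\ma$ and $\mc$ vanish on $\varepsilon\cA$, and $\mx(\varepsilon p)=p(-1)b$ for $p\in\cA$. In particular,
\[ a=K(\sqrt{1+u})\qquad\text{and}\qquad x=b+J(1). \]
Summing the exponential series with \eqref{eq:KJL} gives
\begin{equation}\label{eq:conj}
e^{-\ad L(p)}(k+b)=K\big(\cosh(p\sqrt u)\big)+b+J\Big(\frac{\sinh(p\sqrt u)}{\sqrt u}\Big).
\end{equation}
We shall use the following holomorphic functions on $\C\setminus(-\infty,-1]$:
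\begin{equation}\label{eq:F}
\nu(u):=\frac{\arsinh\sqrt u}{\sqrt u}=\int_0^1\frac{dr}{\sqrt{1+r^2u}},\qquad F(u):=\frac{\nu(u)}{\sqrt{1+u}} .
\end{equation}
We call $p\in\cB$ {\it positive} if $p=e^q$ for some $q\in\cB$. If $\Lambda\subseteq\R$, this means that $p>0$ on $\Lambda\cup\{0\}$. The germ of $\nu$ is always positive, because $\operatorname{Re}\nu>0$.

\begin{prop}\label{prop:pair}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] $(k,b)$ is an edge pair, $L(\cB)\subseteq\fn(k)$, and $h=e^{-\ad y}(k+b)$ for $y:=L(\nu)$. If $\rho(x)<1$, then $y=F(R)c$.
\item[\rm(b)] Let $b\in C$, $s>0$, and let $p,q\in\cB$ be positive. Then $sb+J(p)\in C^0$ if and only if $(k,b)$ is admissible and $L(q)\in C^{c,0}$. In particular, the first condition does not depend on $s$ and $p$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For $p=\nu$, the right hand side of \eqref{eq:conj} is $a+x=h$. So $k+b$ is an Euler element. By \eqref{eq:KJL},
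\[ v_\pm(p):=\tfrac12(L(p)\pm J(p))\in\fq_{\pm1}(k), \]
and $L(p)=v_+(p)+v_-(p)$. Finally, $L(\nu)=\mc(F)$.

(b) For $f\in\cB$ we have $e^{\pm\ad K(f)}v_\pm(p)=v_\pm(e^fp)$. Since $K(f)\in\fh$ commutes with $k$, the operators $e^{\pm\ad K(f)}$ preserve $C_+$ and $C_-$. Therefore $L(p)\in C^{c,0}$ is equivalent to $L(q)\in C^{c,0}$. As $J(p)=[k,L(p)]$, the assertion follows from Lemma~\ref{lem:edge}(b).
\end{proof}

\begin{lem}\label{lem:spec}
Assume in addition that $x\in C$. Let $\lambda_j=-r_j^2$, $0<r_j<1$, be the negative zeros of $P$. For $p\in\cB$ put $\|p\|:=\max_j r_j|p(\lambda_j)|$, and $\|p\|:=0$ if there are no such zeros. Then, for $s\geq0$:
\begin{itemize}
\item[\rm(a)] $\rho(sb+J(p))\geq\max\{\|p\|,\ s\rho(b)\}$.
\item[\rm(b)] If $\rho(b)<1$, then $\rho(sb+J(p))\leq\max\{\|p\|,\ \frac12(s+\|p\|)\}$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:real}, the zeros of $P$ are simple and real. For $\lambda\in\Lambda\cup\{0\}$, let $\delta_\lambda\in\cB$ be the corresponding idempotent, and let $K_\lambda,J_\lambda,L_\lambda$ be its images under $K,J,L$. The subalgebras $\fs_\lambda:=K(\delta_\lambda\cB)+J(\delta_\lambda\cB)+L(\delta_\lambda\cB)$ commute with each other and with $b$. By \eqref{eq:ker}, $J(p)=\sum_\lambda p(\lambda)J_\lambda$.

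The algebra $\fs_0$ is spanned by $K_0,J_0,L_0$ and its central element $[J_0,L_0]=K(u\delta_0)$, so it is solvable. By Lie's Theorem, $J_0=[K_0,L_0]$ acts nilpotently on $\g$.

For $\lambda\neq0$, the algebra $\fs_\lambda$ is spanned by $K_\lambda,J_\lambda,L_\lambda$, and \eqref{eq:KJL} shows that $\fs_\lambda\cong\mathfrak{sl}_2(\R)$. On $\fs_\lambda$, the eigenvalues of $\ad K_\lambda$ are $0,\pm1$, and those of $\ad J_\lambda$ are $0,\pm\sqrt{-\lambda}$. If $\lambda>0$, then $J_\lambda$ is elliptic in $\fs_\lambda$, hence in $\g$. If $\lambda=\lambda_j$, then $K_\lambda$ is conjugate under inner automorphisms of $\fs_\lambda$ both to $d_j:=J_\lambda/r_j$ and to $-d_j$.

Put $k':=k-\sum_jK_{\lambda_j}$. Since $k\pm b$ are Euler elements, so are the commuting elements $k'\pm b+\sum_j\pm d_j$, for all choices of signs. Hence $\ad b$ and the $\ad d_j$ are simultaneously diagonalizable, and their joint eigenvalues $(\beta,(\eta_j))$ satisfy
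\begin{equation}\label{eq:weights}
|\beta|+\sum_j|\eta_j|\leq1 .
\end{equation}
The set of joint eigenvalues is invariant under sign changes of the $\eta_j$. The real parts of the eigenvalues of $\ad(sb+J(p))$ are the numbers
\[ s\beta+\sum_jr_jp(\lambda_j)\eta_j . \]
Now (a) follows from the sign changes and from the fact that $\eta_j=1$ occurs in $\fs_{\lambda_j}$. If $\rho(b)<1$, then $\beta\in\{0,\pm\frac12\}$ by Lemma~\ref{lem:edge}(a), and (b) follows from \eqref{eq:weights}.
\end{proof}

\section{The imaginary modular flow}\label{sec:4}

In this section we compute the trajectory of $iX_h$ through $eH$. We keep the notation of Section~\ref{sec:3} and assume that $x\in C$, so that $Z\subseteq\R$. We do not assume that $h$ is regular.

Let $\lambda_*:=\min Z\leq-1$, and define $t_*\in(0,\pi/2]$ by $\sqrt{-\lambda_*}\,\sin t_*=1$. For $0\leq t<t_*$ we consider the germs
\[ D_t:=1+u\sin^2t,\qquad \nu_t:=\int_0^{\sin t}\frac{dr}{\sqrt{1+r^2u}},\qquad \theta_t:=-\int_0^t\frac{\sin r}{D_r}\,dr \]
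in $\cA$, and the curve
\[ \gamma(t):=[g_t,v_t],\qquad g_t:=\exp\mc(\theta_t),\qquad v_t:=\mx(\nu_t). \]
If $h$ is regular, then $\nu_t(-1)=t$ gives
\begin{equation}\label{eq:vt}
v_t=tb+J(\nu_t).
\end{equation}
In this case $D_t>0$ on $\Lambda\cup\{0\}$ for all $t\in\R$. So $g_t$ and \eqref{eq:vt} extend $\gamma$ to a real analytic curve on all of $\R$.

\begin{prop}\label{prop:flow}
Let $\gamma$ be defined on $[0,T)$. Then $\alpha_{it}(eH)$ is defined for all $t\in[0,T)$ if and only if $\gamma([0,T))\subseteq\Omega$. In this case $\alpha_{it}(eH)=\gamma(t)$.
\end{prop}

\begin{proof}
Since $\gamma(0)=eH$ and $\Omega$ is open, the assertion follows from the uniqueness of integral curves once we know that
\begin{equation}\label{eq:ode}
\omega(\gamma'(t))=i\,\omega(X_h(\gamma(t))).
\end{equation}
Both sides are real analytic in $t$, so we may assume that $t<t_*$.

As $\mc$ has abelian range, $w_t:=g_t^{-1}g_t'=-\sin t\cdot\mc(D_t^{-1})$. Put
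\[ a_t:=\ma(D_t^{-1/2})\qquad\text{and}\qquad x_t:=\cos t\cdot\mx(D_t^{-1/2})=v_t' . \]
Differentiating and using \eqref{eq:rel}, we find
\[ a_t'=-\sin t\cos t\cdot\ma(uD_t^{-3/2})=[x_t,w_t],\qquad
x_t'=-\sin t\cdot\mx((1+u)D_t^{-3/2})=[a_t,w_t]. \]
Thus $a_t+x_t$ and $\Ad(g_t)^{-1}h$ both solve $\xi'=[\xi,w_t]$, $\xi(0)=h$, and hence are equal.

We have $\cosh(\nu_t\sqrt u)=D_t^{1/2}$ and $\sinh(\nu_t\sqrt u)/\sqrt u=\sin t$. With \eqref{eq:rel} this yields
\[ \cos(\ad v_t)\mc(p)=\mc(D_t^{1/2}p)\qquad\text{and}\qquad\sin(\ad v_t)\ma(p)=-\sin t\cdot\mc(p). \]
Therefore $\cos(\ad v_t)w_t=\sin(\ad v_t)a_t$. Since $[v_t,x_t]=0$, it follows from \eqref{eq:omega} and \eqref{eq:Xh} that both sides of \eqref{eq:ode} equal $\sin(\ad v_t)a_t+ix_t$.
\end{proof}

\section{Wedge domains for general Euler elements}\label{sec:5}

In this section we prove our first main result. For $m=gH\in M_{<1}$, with $a,x$ as in \eqref{eq:ax} and $F$ as in \eqref{eq:F}, we put
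\begin{equation}\label{eq:Psi}
\Psi(m):=[g\exp(-y),y],\qquad\text{where}\qquad y:=F\big(-(\ad x)^2\big)[a,x].
\end{equation}
This does not depend on the choice of $g$. It defines a real analytic map $\Psi\colon M_{<1}\to T(M)$ with $\Exp\circ\Psi=\mathrm{id}$. We call $\ft(m):=g\exp(-y)H$ the {\it foot point} of $m$. By Proposition~\ref{prop:pair}(a),
\[ \Ad(g\exp(-y))^{-1}h=k+b, \]
where $(k,b)$ is the edge pair of $a+x$. In particular, $X_h(\ft(m))\in C_{\ft(m)}$ is equivalent to $b\in C$.

\begin{thm}[Wedge domains in causal symmetric spaces]\label{thm:main}
Let $M=G/H$ be a causal symmetric space and $h\in\g$ an Euler element. Then
\[ \WK=W_M(h)=\{m\in W_M^+(h)\cap M_{<1} : X_h(\ft(m))\in C_{\ft(m)}\}, \]
and $\Exp\colon N(h)\to W_M(h)$ is a homeomorphism with inverse $\Psi$.
\end{thm}

\begin{proof}
We write $W$ for the set on the right hand side.

\medskip\noindent{\bf Step 1:} $\WK\subseteq W$. Let $eH\in\WK$. By \eqref{eq:omega} and \eqref{eq:Xh}, the fiber component of $\alpha_{it}(eH)$ is $tx+O(t^2)$. It lies in $C$ for small $t>0$, so $x\in C$, and Section~\ref{sec:4} applies.

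Suppose that $h$ is not regular. Then $\lambda_*$ is a simple zero of $P$. Let $\delta\in\cA$ be the corresponding idempotent. For $t<t_*$, the non-zero vector $\mc(\delta)$ is an eigenvector of $(\ad v_t)^2$ with eigenvalue
\[ -\lambda_*\,\nu_t(\lambda_*)^2=\arcsin^2\big(\sqrt{-\lambda_*}\,\sin t\big). \]
Letting $t\to t_*$ in Proposition~\ref{prop:flow}, we obtain $\rho(\alpha_{it_*}(eH))\geq\pi/2$, a contradiction.

So $h$ is regular, and Proposition~\ref{prop:flow} shows that
\[ v_t=tb+J(\nu_t)\in C^0\quad\text{and}\quad\rho(v_t)<\pi/2\qquad\text{for}\quad 0<t<\pi . \]
As $\nu_\pi=0$, the limit $t\to\pi$ gives $b\in C$. Now take $t=\pi/2$, where $\nu_t=\nu$. Proposition~\ref{prop:pair}(b) gives $x=b+J(1)\in C^0$, and Lemma~\ref{lem:spec}(a) gives $\rho(b)<1$. Since $\|1\|<1$, Lemma~\ref{lem:spec}(b) then gives $\rho(x)<1$. Hence $eH\in W$.

\medskip\noindent{\bf Step 2:} $W\subseteq\WK$ and $\Psi(W)\subseteq N(h)$. Let $eH\in W$. Then $h$ is regular, $b\in C$, and $x=b+J(1)\in C^0$. By Lemma~\ref{lem:spec}(a), $\rho(b)\leq\rho(x)<1$.

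For $0<t<\pi$ the germ $\nu_t\in\cB$ is positive, so $v_t\in C^0$ by Proposition~\ref{prop:pair}(b). Since $r_j\nu_t(\lambda_j)=\arcsin(r_j\sin t)$, we have
\[ \|\nu_t\|<\min\{t,\pi-t\}. \]
Lemma~\ref{lem:spec}(b) thus gives $\rho(v_t)<\pi/2$. By Proposition~\ref{prop:flow}, $eH\in\WK$.

Proposition~\ref{prop:pair}(b) also shows that $(k,b)$ is admissible and that $y=L(\nu)\in C^{c,0}$. As $\rho(b)<1$, the foot point lies in $E_+(h)$. Finally, Lemma~\ref{lem:spec}(b) gives $\rho([k,y])=\rho(J(\nu))\leq\|\nu\|<\pi/2$. Hence $\Psi(eH)\in N(h)$.

\medskip\noindent{\bf Step 3:} $\Exp(N(h))\subseteq W$, and $\Psi\circ\Exp=\mathrm{id}$ on $N(h)$. Let $[e,y]\in N(h)$, so that $h=k+b$ for an admissible edge pair with $\rho(b)<1$. Put $h_s:=e^{-s\ad y}h$. For small $s>0$ we have $\rho(\pr_\fq h_s)<1$. Proposition~\ref{prop:pair}(a), applied to $h_s$, then gives
\[ h_s=e^{-\ad y_s}(k_s+b_s) \]
with an edge pair $(k_s,b_s)$ and $y_s\in\fn(k_s)$. By \eqref{eq:Psi} and $[k,b]=0$, we have $y_s\to0$ for $s\to0$.

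We claim that $(k_s,b_s,y_s)=(k,b,sy)$ for small $s$. The involutions $\tau_{k+b}$ and $\tau_{k-b}$ commute, and by Lemma~\ref{lem:edge}(a) both map $y$ to $-y$. Hence
\[ \tau_{h_s}=e^{-2s\ad y}\tau_{k+b},\qquad \tau_{\tau(h_s)}=e^{2s\ad y}\tau_{k-b},\qquad (\tau_{h_s}\tau_{\tau(h_s)})^2=e^{-8s\ad y}. \]
The same computation with $(k_s,b_s,y_s)$ shows that $e^{-8s\ad y}=e^{-8\ad y_s}$. For small $s$ this implies $\ad(sy)=\ad y_s$, and therefore $(k_s,b_s)=(k,b)$. Then $sy-y_s\in\fz(\g)\cap\fn(k)=\{0\}$, which proves the claim.

Fix such an $s$, and let $K,J,L$ be the maps attached to $h_s$. Then $y=L(p)$ for the positive germ $p:=\nu/s$. As $y\in C^{c,0}$, Proposition~\ref{prop:pair}(b) gives $\pr_\fq h_s=b+J(1)\in C^0$. So Lemmas~\ref{lem:real} and~\ref{lem:spec} apply to $h_s$, and
\[ \|p\|\leq\rho(J(p))=\rho([k,y])<\pi/2 . \]
It follows that $q:=\sinh(p\sqrt u)/\sqrt u$ is positive with $\|q\|<1$. By \eqref{eq:conj}, the components of $h_1=\Ad(\exp y)^{-1}h$ are
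\[ a_1=K(\cosh(p\sqrt u))\qquad\text{and}\qquad x_1=b+J(q). \]
Proposition~\ref{prop:pair}(b) gives $x_1\in C^0$, and Lemma~\ref{lem:spec}(b) gives $\rho(x_1)<1$. Furthermore,
\[ [a_1,x_1]=\sum_{\lambda\in\Lambda}q(\lambda)\cosh\big(p(\lambda)\sqrt\lambda\big)L_\lambda
\qquad\text{and}\qquad -(\ad x_1)^2L_\lambda=\sinh^2\big(p(\lambda)\sqrt\lambda\big)L_\lambda . \]
We have $F(0)=1$, and $F(\sinh^2z)\sinh z\cosh z=z$ for $z\in\R\cup i(-\frac\pi2,\frac\pi2)$. Therefore
\[ F\big(-(\ad x_1)^2\big)[a_1,x_1]=\sum_{\lambda\in\Lambda}p(\lambda)L_\lambda=y . \]
This means that $\Psi(\exp(y)H)=[e,y]$. Since $b\in C$, it also shows that $\exp(y)H\in W$.

\medskip
Steps 1 and 2 give $\WK=W$. By Steps 2 and 3, the continuous maps $\Exp\colon N(h)\to W$ and $\Psi\colon W\to N(h)$ are mutually inverse.
\end{proof}

At a fixed point, the exponential function linearizes the modular flow. Hence $\Fix(h)$ is a submanifold, whose components may have different dimensions. The spaces $[g,\fn(k)]$, $gH\in\Fix(h)$, form its {\it normal bundle}, a submanifold of $T(M)$ of dimension $\dim M$.

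\begin{thm}[Modular flows with a fixed point]\label{thm:fix}
Let $M$ be a causal symmetric space and $h$ an Euler element with $\Fix(h)\neq\emptyset$. Then $E(h)=\Fix(h)$ and
\[ \WK=W_M(h)=W_M^+(h)\cap M_{<1}. \]
The set $N(h)$ is open in the normal bundle of $\Fix(h)$, and $\Exp\colon N(h)\to W_M(h)$ is a real analytic diffeomorphism.
\end{thm}

\begin{proof}
The orbit $\Ad(G)h$ meets $\fh$, so it is $\tau$-invariant. If $(k,b)$ is the edge pair of a point of $E(h)$, then $k+b$ and $k-b$ are therefore conjugate. By Lemma~\ref{lem:edge}(a), $\rho(2b)\leq1$, so Lemma~\ref{lem:conj}(b) gives $b=0$. Thus $E(h)=\Fix(h)$.

For $m\in W_M^+(h)\cap M_{<1}$, Lemma~\ref{lem:spec}(a) shows that $\ft(m)\in E(h)$, so that $X_h(\ft(m))=0$. The equalities now follow from Theorem~\ref{thm:main}. In particular, $W_M(h)$ is open. Since $\Exp\circ\Psi=\mathrm{id}$, the map $\Psi$ is an injective analytic immersion of $W_M(h)$ into the normal bundle. The dimensions agree, so it is an open embedding.
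\end{proof}

\section{Wedge domains in compactly causal spaces}\label{sec:6}

In this section we assume that $\rho$ vanishes on $C$. Then $\cT_M=G\times_HC^0$ and $W_M^+(h)\subseteq M_{<1}$. The spectral condition in the definition of $N(h)$ is automatic, because $[k,y]\in C$.

\begin{thm}[Wedge domains in weakly compactly causal spaces]\label{thm:cc}
Let $M=G/H$ be weakly compactly causal and $h\in\g$ an Euler element. Then there is at most one $b\in\fz(\g)\cap\fq$ with $\Fix(h-b)\neq\emptyset$, and the following assertions hold:
\begin{itemize}
\item[\rm(a)] If no such $b$ exists, then $W_M^+(h)=\WK=W_M(h)=\emptyset$.
\item[\rm(b)] If $b\notin C$, then $\WK=W_M(h)=\emptyset$.
\item[\rm(c)] If $b\in C$, then $E_+(h)\subseteq\Fix(h-b)$,
\[ W_M^+(h)=\WK=W_M(h)=\bigcup_{m\in E_+(h)}\Exp(C_m^{c,0}), \]
and $\Exp\colon N(h)\to W_M(h)$ is a real analytic diffeomorphism.
\item[\rm(d)] Let $b\in C$, let $M$ be compactly causal, and choose any $k\in\Ad(G)(h-b)\cap\fh$. If $2b\in C^0+\tau_k(C^0)$, then $E_+(h)=\Fix(h-b)$. Otherwise $E_+(h)=\emptyset$.
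\end{itemize}
\end{thm}

\begin{proof}
Let $b\in\fz(\g)\cap\fq$, and let $h-b$ be conjugate to $k\in\fh$. Then $\tau(h)$ is conjugate to $k-b$, hence to $h-2b$. By Lemma~\ref{lem:conj}(a), this determines $b$.

Now let $m\in W_M^+(h)$, and let $(k',b')$ be the edge pair at $\ft(m)$. By Lemma~\ref{lem:spec}(a), $\rho(b')\leq\rho(X_h(m))=0$. As $\ad b'$ is diagonalizable over $\R$, the element $b'$ is central. So $\ft(m)\in\Fix(h-b')$, which shows that $b$ exists and equals $b'$. The same argument applies to the edge pair $(k',b')$ at a point of $E_+(h)$, because there $b'\in C$.

Assertions (a), (b) and the equalities in (c) now follow from Theorem~\ref{thm:main}. That $\Exp$ is a diffeomorphism follows as in Theorem~\ref{thm:fix}, using the normal bundle of $\Fix(h-b)$.

(d) The edge pairs at the points of $\Fix(h-b)$ are the pairs $(k,b)$ with $k\in\Ad(G)(h-b)\cap\fh$. Here $k$ is an Euler element, $\tau_k(b)=b$, and $\fn(k)=\fq^{-\tau_k}$. So $(k,b)$ is admissible if and only if $v+\tau_k(v)=2b$ for some $v\in C^0$. This is equivalent to $2b\in C^0+\tau_k(C^0)$: if $v_1+\tau_k(v_2)=2b$, take $v=(v_1+v_2)/2$.

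It remains to see that $\tau_k(C^0)$ does not depend on $k$. If $k'=\Ad(g)k\in\fh$, then
\[ \phi:=\tau_k\tau_{k'}=(\tau_k\Ad(g)\tau_k)\Ad(g)^{-1} \]
lies in $\Ad(G)$ and commutes with $\tau$. Lemma~\ref{lem:ell}, applied to $\phi$ and $\phi^{-1}$, gives $\phi(C^0)=C^0$. Hence $\tau_{k'}(C^0)=\tau_k(C^0)$.
\end{proof}

\begin{cor}\label{cor:NO}
Let $M=G/H$ be compactly causal, and let $h\in\fh$ be an Euler element with $\tau_h(C)=-C$. Then
\[ W_M^+(h)=\WK=W_M(h)=\bigcup_{m\in\Fix(h)}\Exp(C_m^{c,0}). \]
The map $\Exp$ is a diffeomorphism from the bundle of cones $C_m^{c,0}$ over $\Fix(h)$ onto this domain, with inverse \eqref{eq:Psi}.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:cc}(c),(d) with $b=0$ and $k=h$.
\end{proof}

\section{Examples}

The following examples show that the conditions in our results are needed.

\begin{ex}
Let $M=\mathrm{AdS}^2\times\R$ and $G=\mathrm{SO}_{2,1}(\R)_e\times\R$, so that $\fq=\R^{1,1}\oplus\R z$ with $z$ central. Let $C_1\subseteq\R^{1,1}$ be the forward light cone, $h_0\in\fh$ the boost generator, and $W_0\subseteq\mathrm{AdS}^2$ its positivity domain. Both cones below make $M$ compactly causal.

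(a) Let $C=C_1+[0,\infty)z$. Then $W_M^+(h_0)=\emptyset$, although $\Fix(h_0)\neq\emptyset$. So the polar domain must be restricted to admissible points. The Euler element $h_0+z$ has no fixed point, but its three wedge domains all equal $W_0\times\R$.

(b) Let $C$ be the Lorentz cone for which $z$ is a spacelike unit vector orthogonal to $\R^{1,1}$, and let $h=h_0+z$. The Lorentzian length of $X_{h_0}$ is unbounded on $W_0$, so $W_M^+(h)\neq\emptyset$. Since $z\notin C$, the other two domains are empty. Thus \eqref{eq:three} can fail in case (b) of Theorem~\ref{thm:cc}.
\end{ex}

\begin{ex}\label{ex:ds}
On de Sitter space $\{x_1^2+\dots+x_d^2-x_0^2=1\}$, $d\geq2$, the value of $\rho$ on a timelike vector is its Lorentzian length. For the boost in the $(x_0,x_1)$-plane we have $W_M^+(h)=\{x_1>|x_0|\}$, and on this set $\rho(X_h)^2=x_1^2-x_0^2\leq1$. The domain in Theorem~\ref{thm:fix} is therefore $W_M^+(h)$ with the geodesic $x_2=\dots=x_d=0$ removed. Imaginary trajectories starting on this geodesic leave $\Omega$ at $t=\pi/2$. They do stay in the larger tube domain of \cite{NO23b}, which is a subset of the complexified space.
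\end{ex}

\section{An open problem}

\begin{prob}
Let $M$ be a causal symmetric space, and let $h\in\fh$ be an Euler element with $\tau_h(C)=-C$. Is $W_M^+(h)\cap M_{<1}$ always dense in $W_M^+(h)$? The two sets are equal for weakly compactly causal spaces, and density holds in Example~\ref{ex:ds}. We have not been able to decide the general case.
\end{prob}

\appendix
\section{Some facts on conjugacy}

In this appendix we prove the two lemmas used in Sections~\ref{sec:5} and~\ref{sec:6}. Let $\mathbf A\subseteq\Aut(\g)$ be the real Zariski closure of $\Ad(G)$. It fixes $\fz(\g)$ pointwise. If $\ad v$ is semisimple, then
\begin{equation}\label{eq:hull}
\Lie(\mathbf A)v=[\g,v],\qquad\text{and hence}\qquad \Lie(\mathbf A)v\cap\fz(\g)=\{0\}.
\end{equation}
Indeed, $\g=[\g,\g]+\ker(\ad v)$. By Chevalley's theorems (\cite[\S 7]{Bo91}), the derived algebra of a linear Lie algebra is algebraic, and so is every Lie algebra generated by algebraic ones. Thus $\Lie(\mathbf A)$ is the sum of $\ad[\g,\g]$ and the algebraic hull of $\ad(\ker\ad v)$. The latter annihilates $v$.

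\begin{lem}\label{lem:conj}
Let $h_1,h_2\in\g$ be Euler elements which are conjugate under $\Ad(G)$. Then $h_1=h_2$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $h_1-h_2\in\fz(\g)$.
\item[\rm(b)] $[h_1,h_2]=0$ and $\rho(h_1-h_2)\leq1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) On the algebraic group $\{\phi\in\mathbf A : \phi h_1-h_1\in\fz(\g)\}$, the map $\phi\mapsto\phi h_1-h_1$ is a homomorphism into $\fz(\g)$. Its differential vanishes by \eqref{eq:hull}. The group has finitely many components, so the image is finite, hence trivial.

(b) Let $\mathfrak r$ be the radical of $\g$. The images $\bar h_1,\bar h_2$ in $(\g/\mathfrak r)_\C$ lie in a common Cartan subalgebra. By assumption, no root takes the values $1$ and $-1$ on them. So both lie in any closed Weyl chamber containing $\bar h_1+\bar h_2$. They are conjugate under inner automorphisms, hence under the Weyl group, and therefore equal. Since also $h_1-h_2\in[\g,\g]$, we get $h_1-h_2\in\mathfrak r\cap[\g,\g]$. So the diagonalizable operator $\ad(h_1-h_2)$ is nilpotent, hence zero, and (a) applies.
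\end{proof}

\begin{lem}\label{lem:ell}
If $v\in\fq$ is elliptic and $\phi\in\Ad(G)$ commutes with $\tau$, then $\phi(v)\in\Ad(H_e)v$.
\end{lem}

\begin{proof}
Let $A:=\mathbf A_e$, on which $\tau$ acts by conjugation, and put $B:=(A^\tau)_e$. The subgroup generated by $\tau$ and $e^{\R\ad v}$ is relatively compact. So it lies in a maximal compact subgroup $Q$ of $A\cup A\tau$. By the splitting theorem for Lie groups with finitely many components (\cite[Thm.~XV.3.1]{Ho65}), there are $Q$-invariant subspaces $V_1,\dots,V_n\subseteq\Lie(A)$ such that
\[ V_1\times\dots\times V_n\times Q\to A\cup A\tau,\qquad (Y_1,\dots,Y_n,l)\mapsto e^{Y_1}\cdots e^{Y_n}l, \]
is a diffeomorphism. By uniqueness, $\tau$ fixes each $Y_j$ in the decomposition of $\phi$. Hence $\phi\in BQ_e$.

Choose a maximal abelian subspace $\mathfrak t\subseteq\Lie(Q)^{-\tau}$ containing $\ad v$. Cartan's decomposition of the compact connected group $Q_e$ reads $Q_e=(Q^\tau)_e\exp(\mathfrak t)(Q^\tau)_e$ (cf.\ \cite[\S V.6]{He78}). It gives $\phi\in BtB$ for some $t\in\exp\mathfrak t$. Then $t\in A^\tau$ normalizes $B$, so $\phi\in Bt$. For $Y\in\mathfrak t$ we have $\ad(Yv)=[Y,\ad v]=0$, so $Yv=0$ by \eqref{eq:hull}. Thus $tv=v$ and $\phi(v)\in Bv$.

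Every $w\in Bv$ is an elliptic element of $\fq$, and \eqref{eq:hull} gives $\Lie(B)w\subseteq[\g,w]\cap\fq=[\fh,w]$. So all orbits of $\Ad(H_e)\subseteq B$ in the connected manifold $Bv$ are open. Therefore $Bv=\Ad(H_e)v$.
\end{proof}

\end{document}
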